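# Color sums below factorial cost for all parton level processes

Claude

*Autonomous unpublished manuscript*

## Abstract

In the color connection representation, a squared tree amplitude with $n$ legs is a sum over factorially many pairs of connections. We show that for any Standard Model process this sum can be evaluated exactly in $2^{O(n(\log n)^{2/3})}=(n!)^{o(1)}$ arithmetic operations, including the helicity sum and the complete dependence on the number of colors $N_c$. Suppose further that the number of legs other than gluons is bounded, and that the phase-space point is not extremely close to a pole. Then every fixed order in $1/N_c$ can be obtained to polynomially many digits in $2^{n+o(n)}$ operations. The same method draws a color connection for the parton shower from its exact distribution.

## Algorithm summary

*Nature of problem:* Sums over color connections, and the selection of one connection, at a given phase-space point.

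*Solution method:* Feynman diagrams are cut into small pieces in a canonical way. Dyson-Schwinger equations sum the interior of each piece. The pieces of the amplitude and of its conjugate are then contracted together, so that individual color-ordered amplitudes are never listed.

*Running time:* The bounds are asymptotic and are proved below. No implementation is reported.

## 1 Introduction

Predictions for multi-jet final states rest on tree matrix elements with many colored particles. Recursive equations [1, 2, 3] remove the factorial number of Feynman diagrams from the calculation of one amplitude. The Helac-Phegas generator of Cafarella, Papadopoulos and Worek [4] applies them to arbitrary Standard Model processes, with a cost of about $3^n$ per amplitude.

A second factorial remains. In the color connection representation [3, 5, 6], a process with $n_l$ color lines has up to $n_l!$ amplitudes $\mathcal A_I$. The generator uses this list for three tasks: the contraction with the color matrix, the large-$N_c$ limit, and the choice of a connection for the parton shower.

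Later work has reduced this cost in several directions.

At a fixed value of $N_c$, color-dressed recursion [7, 8] and recursion in multiplet bases [9, 10, 11] have exponential cost. The base grows as a power of $N_c$. Reconstructing the dependence on $N_c$ requires values of $N_c$ of order $n$, and the cost is again $n^{\Theta(n)}$.

The closest work on the color matrix itself is that of Frederix, Hirschi and Sjödahl [10], see also [12]. They replace the double sum over connections by a Fourier transform on the symmetric group. Its input still consists of factorially many amplitudes.

Truncation in $1/N_c$ makes the color matrix sparse [13], and under the phase-space integral one can also exploit the symmetry between identical gluons [14]. At a given point, however, factorially many orderings contribute. Shower connections can be chosen after a Monte Carlo choice of explicit colors [15], which is a different prescription from that of [4].

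Polynomial cost is not to be expected, since Zhang [16] has shown that exact color sums contain the permanent.

We know of no published method that evaluates either the full dependence on $N_c$ or its leading term, for general helicities, in fewer than $n^{\Omega(n)}$ operations. The results of this paper are of two kinds.

1. **Exact evaluation** (Theorem 1).
   - All orders in $1/N_c$ are obtained in $(n!)^{o(1)}$ operations, for any process.
   - At a given $N_c$, the base of the exponential is reduced from a power of $N_c$ to $N_c^{o(1)}$.
2. **Evaluation to a prescribed accuracy, and sampling** (Theorems 2 and 3).
   - Each fixed order, summed over all connections and helicities, is obtained in $2^{n+o(n)}$ operations. This is asymptotically less than the $3^n$ quoted in [4] for one amplitude.
   - A connection is drawn exactly, at the same expected cost.

Section 2 introduces the decomposition of the amplitude and proves the exact result. That proof uses a recent contraction theorem of Gaspers [17]. Section 3, which is independent of that theorem, treats the expansion in $1/N_c$ and the interface to parton showers. Section 4 states the limitations.

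## 2 The algorithm

### 2.1 Color representation

Consider a Standard Model process with $n\ge4$ legs, of which $r$ are not gluons. The momenta $p_i$ are real and taken incoming. Couplings, masses and widths do not depend on $N_c$. Vertices have three or four lines and are polynomials in the momenta. A propagator is a polynomial divided by $P^2-\mu^2$, where $\mu^2$ may be complex.

The external wave functions are part of the input. We assume that no denominator in a Feynman diagram of the process vanishes. An *operation* is an arithmetic operation on complex numbers, a comparison of real numbers, or a bookkeeping step. Logarithms are to base 2.

We use the Feynman rules of [4, 6]. A gluon carries two color lines and a quark carries one. The trace term of the $SU(N_c)$ Fierz identity is a *neutral* gluon. It carries no color line, couples only to quarks, and brings a factor $-\nu$, where $\nu=1/N_c$. An external gluon can also be neutral, and its color index is then tied to its own anti-color index.

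A *flow diagram* is a Feynman diagram together with a choice of neutral gluons and of one color flow at each vertex. Following its color lines gives a *connection* $I$. This is a bijection from the $n_l$ legs with color to the $n_l$ legs with anti-color.

Let $\mathcal A_I(\nu)$ be the sum of the flow diagrams with connection $I$, and let $c(I,J)$ be the number of cycles of $IJ^{-1}$. The squared amplitude, summed over colors and helicities $h$, is

$$
Z(N_c)=\sum_h\sum_{I,J}N_c^{\,c(I,J)}\,\mathcal A_I(\nu)\,\overline{\mathcal A_J(\nu)}
=\sum_{k=0}^{5n-1}Z_k\,N_c^{\,n_l-k}. \tag{1}
$$

The range of $k$ suffices because $n_l\le n$ and each of the two diagrams has at most $2n-3$ lines.

**Theorem 1.**

(a) *All coefficients $Z_k$ can be computed exactly with $2^{O(n(\log n)^{2/3})}$ operations, storing $2^{o(n)}$ numbers.*

(b) *For every integer $N_c\ge2$, the value $Z(N_c)$ can be computed exactly with $2^{O(n(\log N_c)^{2/3})}$ operations.*

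*The constants do not depend on the process, the phase-space point or $N_c$.*

A sum over all flavor assignments adds a factor $2^{O(n)}$, so the same operation counts cover the summation over subprocesses.

### 2.2 Amplitude computation

Root every diagram at leg $n$. The *set* of a line is the set $S\subseteq\{1,\dots,n-1\}$ of legs below it. Each vertex has two or three incoming lines, whose sets partition the set of its outgoing line.

A line also carries a field index, which combines species, Lorentz or Dirac component, and color. Apart from these indices, a vertex or propagator factor depends only on the sets of its lines. This includes the fermion sign of the Dyson-Schwinger equations [3, 4].

We cut the diagrams by a variant of the tree partition of Gazit, Miller and Teng [18]. Fix an integer $2\le m\le n$ and put

$$
K=\lfloor 6n/m\rfloor .
$$

The *level* of a line with set $S$ is $\lfloor |S|/m\rfloor$. A vertex is *critical* if its outgoing line has a higher level than each incoming line. We cut all incoming lines of all critical vertices, and call the resulting components *pieces*.

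The propagator or wave function of a cut line belongs to the piece below it. Thus a piece has one top line, some *lower lines* at which other pieces are attached, and some legs of its own. It may be just one external line. Leg $n$ belongs to the top piece.

**Lemma 1.** *A diagram has at most $K$ pieces. Each piece has at most $m$ legs of its own and at most three lower lines.*

*Proof.* At any vertex, the incoming levels add up to at most the outgoing level. There is no critical vertex below a line of level 0. We show by induction that there are at most $2\ell-1$ critical vertices below a line of level $\ell\ge1$.

If the line leaves a noncritical vertex, one incoming line has level $\ell$ and the others have level 0, so the bound is inherited. Suppose it leaves a critical vertex with $j$ incoming lines of positive level.

- For $j=0$ the count is 1.
- For $j=1$ it is at most $2(\ell-1)-1+1$.
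- For $j\ge2$ it is at most $2\ell-j+1$.

This proves the bound. Each critical vertex causes at most three cuts. So there is either one piece, or at most $1+3(2n/m-1)\le 6n/m$ pieces.

Now take a piece whose top line has set $S$ and level $\ell$. If $\ell=0$, then $|S|<m$ and there are no lower lines.

If $\ell\ge1$, follow the lines of level $\ell$ downwards. The legs $1,\dots,n-1$ have level 0, so the path ends at a critical vertex. Let $S'$ be the set of its outgoing line. Then $|S\setminus S'|<m$. The branches attached along the path therefore have level 0, and they enter noncritical vertices, so they are not cut.

The legs of the piece are thus those of $S\setminus S'$, and its lower lines are the incoming lines of that critical vertex. In both cases the top piece has leg $n$ in addition. ∎

The *frame* $\mathcal F$ of a diagram is the family of the sets of its cut lines. Any two members are nested or disjoint. The frame determines how the pieces are joined and which legs each one owns.

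From now on, a frame means any family of nonempty proper subsets of $\{1,\dots,n-1\}$, pairwise nested or disjoint, that obeys the bounds of Lemma 1. Let $\mathcal M_{\mathcal F}$ be the sum, possibly empty, of the diagrams with frame $\mathcal F$. Each diagram has exactly one frame, so the amplitude is

$$
\mathcal M=\sum_{\mathcal F}\mathcal M_{\mathcal F}. \tag{2}
$$

**Lemma 2.** *$\mathcal M_{\mathcal F}$ is a contraction, over the field indices of the cut lines, of one tensor for each piece. If each field index and each external state takes at most $D$ values, where $D\ge4$, every tensor can be tabulated with $D^{O(m)}n^{O(1)}$ operations.*

*Proof.* A diagram has frame $\mathcal F$ exactly when two conditions hold:

1. Every member of $\mathcal F$ is the set of one of its lines.
2. At every critical vertex all incoming sets belong to $\mathcal F$, and at every other vertex none does.

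The second condition involves only the sets meeting at one vertex. We include its indicator in the vertex factor.

The diagrams satisfying the first condition are obtained by choosing, independently for each piece, a tree that joins its own legs and lower lines to its top line. All sets inside a piece are determined by $\mathcal F$ and by the tree chosen for that piece. The sum therefore factorizes.

To tabulate a piece, fix the states of its legs and the indices of its lower lines. Treat these at most $m+3$ objects as the external particles of a Dyson-Schwinger recursion with the modified vertex factors. There are $O(4^m)$ splittings, and each costs $(Dn)^{O(1)}$. A propagator with vanishing denominator occurs in no complete diagram and may be replaced by zero. ∎

Frames are far less numerous than diagrams. A frame is specified by numbering its pieces, giving the parent of each piece, and giving the owner of each leg. Since $K\le3n$, there are at most

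$$
K^{K+n+1}=2^{O(n\log K)} \tag{3}
$$

such descriptions. To visit each frame once, we keep the valid descriptions whose pieces are numbered in the lexicographic order of their sets.

### 2.3 The full color sum

We need the following theorem. Let $x$ be a collection of indices with finite ranges. Let $f_1,\dots,f_s$ be tables with values in a commutative ring, each depending on some of these indices. The *width* of a table is the logarithm of its number of entries.

**Contraction theorem** (Gaspers [17], Theorem 27). *If the widths are at most $B$ and add up to $\Lambda$, then $\sum_x\prod_j f_j(x)$ can be computed in polynomial space with*

$$
2^{O\left(\Lambda/\sqrt{\log(2+\Lambda/B)}\right)} \tag{4}
$$

*operations, in addition to reading the tables.*

It extends the subexponential satisfiability algorithms in the October 2026 preprints of OpenAI and Anthropic, which are discussed in [17]. The starting point in [17] is the two-dimensional identity $\delta_{xv}\delta_{yu}=\delta_{xu}\delta_{yv}-\epsilon_{xy}\epsilon_{uv}$, applied to the binary digits of the indices.

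The theorem gives a gain when every table is small compared with the whole network. Applying it to each pair of Feynman diagrams would leave factorially many networks. Applying it to complete Dyson-Schwinger currents would give $B$ comparable to $\Lambda$. The frames interpolate between these two extremes.

*Proof of Theorem 1.* First take $2\le N_c\le5n+1$ and use explicit color indices, so that $D=O(N_c^2)$. By Eq. (2),

$$
Z(N_c)=\sum_{\mathcal F,\mathcal F'}\ \sum_{\text{colors},\,h}\mathcal M_{\mathcal F}\,\overline{\mathcal M_{\mathcal F'}} .
$$

By Lemma 2, each inner sum is a contraction of at most $2K$ tables. Its indices are the states of the legs and the field indices of the cut lines. A table has at most $m+4\le3m$ indices. We may therefore take

$$
B=3m\log D,\qquad \Lambda\le2KB\le36\,n\log D .
$$

The function $x/\sqrt{\log(2+x)}$ is increasing, so Eq. (4) is at most $2^{O(n\log D/\sqrt{\log K})}$. Including Eq. (3) and the tabulation, the logarithm of the total cost is

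$$
O\!\left(n\log K+\frac{n\log D}{\sqrt{\log K}}+m\log D\right). \tag{5}
$$

Put $\lambda=(\log D)^{2/3}$ and $m=1+\lceil n2^{-\lambda}\rceil$. Since $D=O(n^2)$, we have $2^\lambda=O(n)$, and hence $K=\Theta(2^\lambda)$. The first two terms of Eq. (5) are $O(n\lambda)$. The third is $O(n\lambda^{3/2}2^{-\lambda})=O(n)$. This proves (b) for $N_c\le5n+1$.

By Eq. (1), $N_c^{-n_l}Z(N_c)$ is a polynomial in $\nu$ of degree less than $5n$. We evaluate it at $N_c=2,\dots,5n+1$, using the same bound $D=\Theta(n^2)$ each time, and interpolate. The tables then have $2^{O(m\log D)}=2^{o(n)}$ entries, and pairs of frames are treated one at a time. This proves (a). For $N_c>5n+1$, statement (b) follows from (a). ∎

## 3 The expansion in $1/N_c$

At low orders in $1/N_c$ the squared diagrams are almost planar, and a much smaller cost is possible.

Choose units in which all components of the external momenta are at most 1 in modulus. Let $b\ge1$ be a given integer with two properties:

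- Every denominator in a Feynman diagram of the process has modulus at least $2^{-b}$.
- The wave-function components and the coefficients in the Feynman rules have modulus at most $2^b$.

Bounds that are polynomial in $n$ correspond to $b=O(\log n)$. For $L\ge1$ define

$$
\rho=\min(n,\;r+2k+1),\qquad
E=n^{2/3}\rho^{1/3}\log n+n^{1/3}\rho^{2/3}(b+\log L).
$$

**Theorem 2.** *The coefficient $Z_k$ can be computed deterministically, with absolute error at most $2^{-L}$, using $2^{\,n+O(E)}$ operations and storing $2^{O(E)}$ numbers.*

For fixed $r$ and $k$, the cost is $2^{n+o(n)}$ whenever $b+\log L=o(n^{2/3})$. For $b=O(\log n)$ and $L=n^{O(1)}$, it remains $2^{n+o(n)}$ as long as $r+k=o(n/\log^3n)$. The proof occupies Sections 3.1 to 3.4.

### 3.1 Color strings

**Lemma 3.** *A flow diagram with connection $I$ can be drawn in a disc, with its legs on the boundary, so that $I(i)$ immediately follows $i$ whenever $I(i)\ne i$. The equality $I(i)=i$ holds only for neutral external gluons.*

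*Proof.* Order the lines at each vertex cyclically, so that a color line entering through one line leaves through the next. At a three- or four-gluon vertex, the chosen flow is such an order. At a quark-gluon vertex take the order $(q,g,\bar q)$. For a quark coupled to a line $X$ without color take $(q,\bar q,X)$. At vertices without color any order will do.

These orders define a plane tree. Every color line runs along the boundary of a face, and therefore leads from one leg to the next. The only legs with a color index that send no color line into the diagram are the neutral gluons. ∎

Put $\kappa=n_l-c(I,J)$. The pair $(I,J)$ contributes to $Z_k$ through the coefficient of $\nu^{k-\kappa}$ in $\mathcal A_I\overline{\mathcal A_J}$, so only $\kappa\le k$ matters.

Call a gluon $i\ne n$ *ordinary* if

$$
I^{-1}(i)=J^{-1}(i)\ne i ,
$$

and call all other legs *special*. The permutation $IJ^{-1}$ moves at most $2\kappa$ points. Each gluon with $I(i)=i$ costs a power of $\nu$, so a contributing pair has at most $k-\kappa$ of them. It therefore has at most $\rho$ special legs.

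No cycle of a contributing $I$ consists of ordinary gluons only. By Lemma 3 such a cycle would go around the whole boundary, and so would contain leg $n$.

The legs are thus partitioned into at most $\rho$ *strings*. A string consists of a special leg $s$, followed by $I(s),I(I(s)),\dots$ for as long as these are defined and ordinary. The strings are the same for $I$ and $J$. By Lemma 3, the boundary order of every diagram in $\mathcal A_I$ or $\mathcal A_J$ is a concatenation of them.

Let $G$ be the set of ordinary gluons. Two pairs have the same *pattern* if they differ by a relabelling of $G$. An ordinary gluon is identified by its string and its place in that string, so different relabellings give different pairs. We represent each pattern by the pair in which $G$ appears in increasing order, with the strings read in the order of their special legs.

A representative is determined by the special legs, the lengths of the strings, and the images of their last legs under $I$ and $J$. All representatives with $\kappa\le k$ and at most $\rho$ special legs can therefore be listed in $n^{O(\rho)}$ operations.

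By Bose symmetry,

$$
Z_k=\sum_{\text{patterns }(I,J)}[\nu^{k-\kappa}]\sum_{\pi\in\mathrm{Sym}(G)}f(\pi),
\qquad
f(\pi)=\sum_h\mathcal A_I^{\pi}\,\overline{\mathcal A_J^{\pi}} . \tag{6}
$$

Square brackets extract a coefficient. The superscript means that leg $i$ is given the momentum and wave functions of particle $\pi(i)$. We set $\pi(i)=i$ for special legs.

For fixed $I$, the decomposition of Section 2.2 applies to $\mathcal A_I$ without color indices. Indeed, the color line from $i$ to $I(i)$ must follow the unique path between these legs. The flow at a vertex is therefore determined by $I$ and the sets meeting there. We use the Feynman rule for that flow, or zero if there is none. A gluon line traversed by no such path is neutral. All factors again depend only on sets, and field indices now take $O(1)$ values.

Only frames whose members are arcs of one concatenation of the strings can contribute. There are at most

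$$
\rho!\,(n^2+1)^K=n^{O(\rho+K)} \tag{7}
$$

of them. We list them, remove repetitions, and write $f=\sum_{\mathcal F,\mathcal F'}f_{\mathcal F,\mathcal F'}$.

### 3.2 Momentum flow through the cuts

When $\pi$ varies, the momentum of a cut line can take exponentially many values. We replace it by a lattice momentum and the order of a Taylor expansion.

Put $\eta=2^{-b}/(120n^2)$. Write $p_i=\hat p_i+\delta_i$, with $\hat p_i\in\eta\mathbb Z^4$ and $|\delta_i^\mu|\le\eta$, and define

$$
p_i(t)=\hat p_i+t\,\delta_i .
$$

Give each line the sum of these momenta over the legs below it, and leave the wave functions unchanged. In the conjugate amplitude, $t$ and $\nu$ are not conjugated. Equation (6) then defines a rational function $Z_k(t)$ with $Z_k(1)=Z_k$.

For $|t|\le2$, each component of a line momentum differs from its physical value by at most $3n\eta$. A denominator therefore changes by at most

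$$
4\,(6n^2\eta+9n^2\eta^2)\le60\,n^2\eta=2^{-b-1}.
$$

All denominators keep modulus at least $2^{-b-1}$, and $Z_k(t)$ is analytic on this disc.

There are $n^{O(n)}$ terms, each a product of $O(n)$ factors of modulus at most $(n2^b)^{O(1)}$. The sum of their moduli is thus at most some $M=2^{O(n(b+\log n))}$. By Cauchy's estimate, the coefficient of $t^j$ has modulus at most $M2^{-j}$. Hence the Taylor polynomial of degree

$$
T=L+\lceil\log M\rceil ,
$$

evaluated at $t=1$, differs from $Z_k$ by at most $2^{-L}$. The same bound holds for any partial sum in Eq. (6).

It is now enough to compute exactly in the ring

$$
R=\mathbb C[t,\nu]/(t^{T+1},\nu^{k+1}).
$$

We shall also need $f(\pi)$ for maps $\pi:G\to G$ that are not bijective. Helicities are then summed independently on every leg. Denominators may vanish for such maps, so we replace a propagator by zero whenever its denominator at $t=0$ has modulus below $2^{-b-1}$. This defines $f(\pi)\in R$ for every map and changes nothing for bijections.

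**Lemma 4.** *Let $w=m\log n+b+\log L$. For every $U\subseteq G$, the sum $\sum_{\pi:G\to U}f_{\mathcal F,\mathcal F'}(\pi)$ is a contraction over $R$ of one tensor for each piece of $\mathcal F$ and of $\mathcal F'$. There is one index for each leg and each cut line. Every tensor has $2^{O(w)}$ entries and can be tabulated with $2^{O(w)}$ operations.*

*Proof.* The index of leg $i$ consists of its helicity and, if $i\in G$, the value $\pi(i)\in U$. A line with set $S$ has momentum $Q_S+y_S$, where

$$
Q_S=\sum_{i\in S}\hat p_{\pi(i)},\qquad y_S=t\sum_{i\in S}\delta_{\pi(i)} .
$$

The index of a cut line is a triple $(\alpha,Q,a)$. Here $\alpha$ is the field index, $Q\in\eta\mathbb Z^4$ has components of modulus at most $2n$, and $a\in\mathbb N^4$ is a multi-index with $|a|\le T$. There are $2^{O(b+\log n+\log L)}$ triples.

Consider a piece with own legs $W$ and lower lines labelled by $c$. Let $\Phi$ be its tensor from Lemma 2, with momenta $Q_c+y_c$ on the lower lines, expanded as a power series in $t$ and in indeterminates $y_c$. Define its new tensor by

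$$
\mathbf 1\Big[Q=\sum_cQ_c+\sum_{i\in W}\hat p_{\pi(i)}\Big]\ \cdot\
\Big[\prod_c y_c^{\,a_c}\Big]
\left\{\Big(\sum_cy_c+t\sum_{i\in W}\delta_{\pi(i)}\Big)^{a}\,\Phi\right\}. \tag{8}
$$

For the top piece, omit the indicator and the factor raised to the power $a$.

Fix all leg indices. We claim that contracting everything below a cut line with set $S$ gives

$$
\mathbf 1[Q=Q_S]\;y_S^{\,a}\;\psi_\alpha(S),
$$

where $\psi_\alpha(S)$ is the current built from the pieces below that line.

Assume this for the lower lines of a piece. In Eq. (8), the sums over the $Q_c$ select the correct lattice momenta. The sums over the $a_c$ substitute the actual vectors $y_{S_c}$ into the series. Terms with $|a_c|>T$ vanish in $R$, because $y_{S_c}$ is a multiple of $t$. This proves the claim by induction. At the top piece we obtain the contribution of the frame to the amplitude.

Summing the product of the two amplitudes over the leg indices performs the sums over $h$ and $\pi$.

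The size of the tensors follows from Lemma 1. They are computed by the recursion of Lemma 2, using truncated series in $t$, $\nu$ and at most twelve components of the $y_c$. Each operation on such series costs $(nT)^{O(1)}=2^{O(w)}$. ∎

### 3.3 Summation over gluon permutations

Equation (6) requires bijections, whereas Lemma 4 sums over all maps. They are related by inclusion and exclusion, as in Ryser's formula for the permanent [19]:

$$
\sum_{\pi\in\mathrm{Sym}(G)}f(\pi)=\sum_{U\subseteq G}(-1)^{|G\setminus U|}\sum_{\pi:G\to U}f(\pi). \tag{9}
$$

Indeed, a map with image $V$ has total coefficient $\sum_{V\subseteq U\subseteq G}(-1)^{|G\setminus U|}$. This is 1 for $V=G$ and 0 otherwise.

The use of this identity together with graph decompositions follows Amini, Fomin and Saurabh [20], who applied it to counting subgraphs. Equation (9) is the only source of the factor $2^n$.

### 3.4 Contraction and computational cost

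Let $H$ be the graph whose vertices are the pieces of $\mathcal F$ and $\mathcal F'$, and whose edges are the indices of Lemma 4. It has at most $2K$ vertices.

The members of $\mathcal F$ are nested or disjoint arcs of a concatenation of the strings. Its tree of pieces can therefore be drawn in a disc, with the legs on the boundary in that order. Draw $\mathcal F'$ in a second disc with the opposite orientation. Join the discs by one band for each string, and let the legs of that string run in parallel along the band.

This embeds $H$ in a connected orientable surface of Euler characteristic at least $2-\rho$. Hence $H$ and all its subgraphs have genus less than $\rho$.

We use the separator theorem of Gilbert, Hutchinson and Tarjan [21]: *a graph with $v$ vertices and orientable genus $g$ has a set of $O(\sqrt{(g+1)v})$ vertices whose removal leaves components with at most $2v/3$ vertices each.* A complete hierarchy of such separators for $H$ can be found by exhaustive search in $2^{O(K)}$ operations.

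The contraction proceeds by the divide-and-conquer method of Lipton and Tarjan [22]. Enumerate all indices of the tensors in the separator. Once they are fixed, the remaining components are independent and are contracted recursively. The cost $C(v)$ for $v$ tensors obeys

$$
C(v)\le2^{O(w\sqrt{\rho v})}\;v\;C(2v/3).
$$

The exponents form a geometric series, so $C(2K)=2^{O(w\sqrt{\rho K})}$. This includes the cost of arithmetic in $R$.

We repeat the contraction for every pattern, every pair of frames counted in Eq. (7), and every set $U$ in Eq. (9). The total number of operations is

$$
2^n\cdot2^{O\left((\rho+K)\log n+w\sqrt{\rho K}\right)}. \tag{10}
$$

Choose $m=1+\lceil(n/\rho)^{1/3}\rceil$. Since $\rho\le n$,

$$
\rho+K=O(n^{2/3}\rho^{1/3}),\qquad
\sqrt{\rho K}=O(n^{1/3}\rho^{2/3}),\qquad
m\sqrt{\rho K}=O(n^{2/3}\rho^{1/3}).
$$

Equation (10) becomes $2^{n+O(E)}$. The sets $U$ are treated one after another, so the storage is $2^{O(E)}$. This completes the proof of Theorem 2. ∎

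### 3.5 Interfacing to parton shower programs

A parton shower needs one color connection for each event. As in [4], we discard neutral gluons and use the probabilities

$$
P_I=\frac1{Z_0}\sum_h|\mathcal A_I(0)|^2,\qquad Z_0=\sum_h\sum_I|\mathcal A_I(0)|^2 .
$$

The helicity sum may be replaced throughout by one chosen wave function for each leg.

**Theorem 3.** *If $Z_0>0$, a connection can be drawn with probability exactly $P_I$ using an expected number $2^{\,n+O(E)}$ of operations. Here $E$ is evaluated at $k=0$ and at*

$$
L=L_*=n^2+\max(0,-\log Z_0).
$$

*The algorithm does not need to know $Z_0$ in advance.*

For fixed $r$ and $b=O(\log n)$, this cost is $2^{n+o(n)}$ whenever $Z_0\ge2^{-n^{O(1)}}$.

*Proof.* For $k=0$ only pairs with $I=J$ occur. Order these at most $n!$ connections first by pattern and then lexicographically by $\pi$. Let $X(I)$ be the sum of the unnormalized weights up to $I$.

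An initial segment of this order is a disjoint union of complete patterns and of $O(n^2)$ classes in which the first few values of $\pi$ are prescribed. For such a class, restrict the corresponding leg indices and apply Eq. (9) to the remaining gluons. The error bound of Section 3.2 holds for partial sums. Thus both $X(I)$ and $Z_0$ can be computed within $2^{-L}$ at the cost given in Theorem 2.

Draw $u$ uniformly from $(0,1)$, and use binary search to find the first $I$ with $X(I)\ge uZ_0$. This connection has probability $P_I$.

Accept a comparison only if the computed difference exceeds $2\cdot2^{-L}$ in modulus, so that its sign is certainly correct. If a comparison is not accepted, keep $u$, double $L$, and restart. Begin with $L=1$.

A round can fail only if $|uZ_0-X(I)|\le4\cdot2^{-L}$ for some $I$. This has probability at most

$$
8\,n!\;2^{-L}/Z_0\le2^{L_*-L}.
$$

The procedure therefore stops with probability one and has the exact distribution.

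The cost of a round depends on $L$ through a factor $L^\gamma$, where $1\le\gamma=O(n^{1/3}\rho^{2/3})=O(n)$. The expected sum of these factors is at most

$$
1+\sum_{L=1,2,4,\dots}(2L)^\gamma\min\big(1,\,2^{L_*-L}\big).
$$

The terms with $L\le2L_*$ add up to at most $2(4L_*)^\gamma$. Each remaining term is at most $(2L)^\gamma2^{-L/2}$, and these add up to $(O(\gamma))^\gamma$. Since $L_*\ge n^2$, both contributions are $L_*^{O(\gamma)}$, as required. ∎

## 4 Outlook

None of the three uses of color connections in [4] requires a list of factorial length. The contraction with the color matrix can be done exactly, for all $N_c$ at once, in $(n!)^{o(1)}$ operations. Under the conditions of Section 3, the large-$N_c$ limit, each fixed correction to it, and the selection of a connection cost $2^{n+o(n)}$.

There are two limitations. First, if only the complete sum at $N_c=3$ is wanted, Theorem 1(b) gives exponential cost with an unspecified base. We claim no gain over [7–11] for that task. Second, the constants in the exponents have not been optimized and rounding errors have not been analyzed. We make no claim about speed at the multiplicities of present collider studies.

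It remains open whether all the $Z_k$ can be computed exactly in $2^{O(n)}$ operations. Any improvement of Eq. (4) would carry over to Theorem 1 through Eq. (5).
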